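\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\Box$\vskip 3mm}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Tag}{\mathrm{Tag}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\TT}{{\bf T}}
\newcommand{\KK}{{\bf K}}
\newcommand{\GU}{\mathcal{U}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tg}[1]{\langle #1\rangle}

\begin{document}
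\parskip = 2mm
\begin{center}
{\bf\Large The kernel of a univalent representation\\[1mm]
of the term C-system\footnote{\em Mathematics Subject Classification:
03B38, 18C50, 55U10.}}

\vspace{3mm}
{\large\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We determine which strict equalities are forced on Martin-L\"of type theory by
its interpretation in Kan complexes. For the theory with dependent products and
sums, identity types, the usual inductive types, cumulative universes and the
univalence axiom, we construct a representation of the term C-system in Kan
complexes and compute its kernel. It is the least congruence that makes
everything equal over the contexts whose interpretation is empty. Every
representation in simplicial sets makes identifications of this kind, and ours
makes no others. A variant of the construction gives an injective representation
in a model category Quillen equivalent to simplicial sets. This extends
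Friedman's completeness theorem from simple types and sets to univalent type
theory and its homotopical semantics.
\end{abstract}

\tableofcontents

\section{Introduction}

Intensional type theory has two notions of equality. Its homotopical semantics
sends propositional equality to homotopy and judgmental equality to strict
equality of maps. The second correspondence has been established in one
direction: judgmentally equal terms have equal interpretations. If the semantics
is to explain judgmental equality, we also need to know whether it forces any
strict equalities that the rules do not provide.

The question takes a precise form in Voevodsky's approach to semantics
\cite{Vmodule}. A type theory has a term C-system, and a representation of the
theory is a homomorphism from it to a C-system made of mathematical objects, such
as the C-system of a universe in simplicial sets \cite{Vuniverse}. The series of
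papers to which \cite{Vmodule} belongs was aimed at the existence of the
simplicial univalent representation. The simplicial model is constructed in
\cite{KL}, and initiality theorems can be found in \cite{deBoer} and
\cite{Uemura}. In the present paper we ask for the kernel of such a
representation.

With the customary choices the kernel is large. If the type of natural numbers is
interpreted by a discrete simplicial set, then $x+y$ and $y+x$ become equal, as
do any two closed terms that compute the same function. However, the construction
of a model involves choices: of the universes within their homotopy types, of the
path objects, of the inductive types, and of the liftings that interpret the
eliminators. The problem is to find the equalities that survive all such choices.

Some obviously survive. Over the empty simplicial set there is only one family
and only one section. Therefore all types, and all terms, over a context with
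empty interpretation are identified, and these identifications propagate through
the operations of the theory. Our main result, Theorem \ref{main}, says that
nothing else is forced. There is a single representation in Kan complexes, with
the true dependent products and with univalent universes that classify all Kan
fibrations of the appropriate size, whose kernel is generated by these
identifications. Moreover, even this exception depends on the presentation of the
homotopy theory. In a model category Quillen equivalent to simplicial sets there
is an injective representation (Corollary \ref{quillen}).

The closest earlier result is Friedman's theorem \cite{Friedman}: two simply
typed $\lambda$-terms that agree in the full hierarchy of functions over an
infinite set are $\beta\eta$-equal. The effect of empty types on equational
completeness was studied in \cite{MMMS}. For dependent types, the completeness
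results known to us use categories built from the syntax or designed to imitate
it. Examples are the weak factorization system of \cite{GG}, the Kripke models of
extensional type theory of \cite{AR} and the games of \cite{VJA}. An equational
theory of strict equality between higher paths is studied in \cite{DCSK}. We know
of no earlier completeness theorem for judgmental equality in Kan complexes. The
extension of Friedman's theorem in sets to a theory with universes (Theorem
\ref{sets}) also appears to be new.

We use two ideas from the literature. The first is the idea of Berger and
Schwichtenberg \cite{BS} of recovering a normal form from its value by applying
the value to generic arguments. The second is Coquand's proof of normalization
\cite{Coquand}. The method of \cite{BS} does not apply directly to Kan complexes.
A function cannot be prescribed freely on vertices. A type has no single generic
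element, because whether a later type is inhabited depends on the component that
we choose. Finally, a type such as that of natural numbers is too small to record
one value for each component of a universe. We deal with these difficulties as
follows. We ask for generic vertices in every component, and obtain generic
functions by homotopy extension. Generic types exist in every component of a
universe because of univalence. What we read from a value is a set of branches of
its normal form, so that the information coming from all the components can be
combined by taking a union.

In Section \ref{syntax} we describe the type theory and its normal forms. In
Section \ref{marked} we introduce marked Kan complexes and their universes. In
Section \ref{model} we construct the model. In Section \ref{kernel} we compute
the kernel of the representation, and in the final Section \ref{faithful} we
construct the injective representations.

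Our results concern equality and not inhabitation. We allow any set of axioms
that hold in the model. We do not treat Voevodsky's resizing rules, as opposed to
resizing axioms, or judgmental computation rules for higher inductive types.

We work in ZFC with Grothendieck universes $\GU_0\in\GU_1\in\cdots$, the first of
which contains an infinite set. Both excluded middle and choice are used.

\section{The type theory and its normal forms}
\label{syntax}

We describe the theory through its models, which are cumulative categories with
families as in \cite[Section 2]{Coquand}. Thus there is a category of contexts
with a final object, presheaves of types $\Ty_0\subset\Ty_1\subset\cdots$ with
union $\Ty$, sets of terms $\Tm(\Gamma,A)$, context extensions $\Gamma.A$, and
closed types $\op U_i\in\Ty_{i+1}$ with $\Tm(\Gamma,\op U_i)=\Ty_i(\Gamma)$. A
term is always considered together with its context and its type.

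A model has one operation, commuting with substitution, for each of the following
{\em symbols}.
\begin{enumerate}
\item {\em Type formers}: $\Pi(A,B)$, $\Sigma(A,B)$ and $\op W(A,B)$, where $B$
is a type over $x:A$, and also $A+B$, $\op{Id}(A,a,b)$, $\op 0$, $\op 1$,
$\op N$ and $\op U_i$. We call $\op 0,\op 1,+,\op N,\op W$ the {\em inductive}
formers.
\item {\em Constructors}: $\lambda(A,B,b)$, $\op{pair}(A,B,a,b)$,
$\op{sup}(A,B,a,f)$, $\op{inl}(A,B,a)$, $\op{inr}(A,B,b)$, $\op{refl}(A,a)$,
$\op{tt}$, $\op{zero}$, $\op{succ}(t)$ and $\op{code}_i(A)$. Here $f$ is a term
of type $\op W(A,B)$ over $y:B[a]$.
\item {\em Eliminators}: $\op{app}(A,B,\underline f,a)$,
$\op{fst}(A,B,\underline p)$, $\op{snd}(A,B,\underline p)$,
$\op J(A,P,d,a,b,\underline p)$ and, for each inductive former $D$, the dependent
eliminator $\op{ind}_D(\ldots,P,\vec d,\underline t)$. The dots stand for the
parameters of $D$, the motive $P$ is a type of any level, and $\vec d$ consists
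of one method for each constructor.
\item Two {\em auxiliary symbols}: $\op{El}_i(\underline t)$ and
$\op{at}(A,\underline t)$.
\end{enumerate}
The underlined arguments are called {\em principal}. The typing rules are the
usual ones, and each $\Ty_i$ is closed under the formers other than the
$\op U_j$. The equations are $\beta$ and $\eta$ for $\Pi$ and $\Sigma$, and the
computation rules of $\op J$ and $\op{ind}_D$ on constructors. Three of the
symbols only serve for bookkeeping: $\op{code}_i(A)$ is the type $A\in\Ty_i$
regarded as a term of $\op U_i$, the operation $\op{El}_i$ is its inverse, and
$\op{at}(A,t)=t$ for a term $t$ of type $A$.

All of the rules have the following shape. If $o(u_1,\dots,u_r)$ is formed over
$\Gamma$, then $u_j$ is a type, or a term of a prescribed type, over an extension
$\Gamma.\Delta_j$. The list of types $\Delta_j$ has a length that depends only on
$o$ and $j$. It is built from $\Gamma$ and $u_1,\dots,u_{j-1}$ by means of
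variables, weakening, substitution and symbols, and so is the prescribed type.
For a principal argument $\Delta_j$ is empty, and the typing of the other
arguments does not refer to it.

Call this theory $H_\emptyset$. For a set $S$ of closed types of $H_\emptyset$,
let $H_S$ be its extension by a constant $c_A:A$ for each $A\in S$. For instance,
$S$ may consist of the univalence axioms for the $\op U_i$. We regard constants
as symbols without arguments. As in \cite{Coquand}, the term model $\TT=\TT_S$ is
the initial model of $H_S$. Equality in $\TT$ is judgmental equality.

The finite lists of types $(A_1,\dots,A_m)$, each over the preceding ones, are
the objects of the C-system of a model. We call them {\em telescopes}. We take
the contexts of $\TT$ to be telescopes, and identify a type $A$ over $\Gamma$
with the telescope $\Gamma.A$. Telescopes and terms are the two B-sets of the
C-system in the sense of \cite{Vmodule}.

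\begin{definition}
A {\em congruence} on $\TT$ is a pair of equivalence relations $\sim$, on
telescopes and on terms, such that related telescopes have the same length, and
the structural operations (passing to the context or to the type, variables,
weakening and substitution) and the symbols take related arguments to related
values whenever both values are defined. The context counts as an argument of
every symbol.
\end{definition}
The kernel of a homomorphism from $\TT$ to the C-system of a model is a
congruence, and so is any intersection of congruences.

We will use finite trees over a context $\Gamma$ of $\TT$. A tree $e$ is either a
variable of $\Gamma$ or of the form $o(e_1,\dots,e_r)$, where $e_j$ is a tree
over $\Gamma.\Delta_j$. We only consider well-typed trees. Such a tree has a
value $|e|$, which is a type or a term of $\TT$.

\begin{definition}
Neutral terms, normal types and normal terms are the trees generated by the
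following clauses, where ``normal'' means a normal type or a normal term.
\begin{enumerate}
\item Variables and constants are neutral. So is an eliminator whose principal
argument is neutral and whose other arguments are normal.
\item A type former with normal arguments is a normal type, and so is
$\op{El}_i(n)$ for a neutral $n$. A normal type is {\em atomic} if its root is
$\op{El}_i$, $\op{Id}$ or an inductive former.
\item A constructor with normal arguments is a normal term, and so is
$\op{at}(N,n)$ for an atomic normal type $N$ and a neutral $n$ of type $|N|$.
\end{enumerate}
\end{definition}

The next proposition is the normalization theorem of
\cite[Sections 5--6]{Coquand}, except that we have more type formers and keep all
of the type annotations in the trees. We give the clauses that this requires.

\begin{proposition}
\label{nf}
Every type and every term of $\TT$ is the value of a normal tree.
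\end{proposition}
\begin{proof}
We work in presheaves on the category of contexts of $\TT$ and type-preserving
renamings of variables. A {\em computable type} of level $i$ consists of a type
$A\in\Ty_i$, a $\GU_i$-small family $A^\bullet(a)$ indexed by the terms $a$ of
$A$, a normal type $N_A$ with value $A$, and two maps. The map $\up$ sends a
neutral $n$ of type $A$ to an element of $A^\bullet(|n|)$. The map $\dn$ sends an
element of $A^\bullet(a)$ to a normal term with value $a$. A {\em computable
element} is a term $a$ together with an element of $A^\bullet(a)$. As in
\cite[Section 6]{Coquand}, families of computable types and elements form a
cumulative category with families $\TT^\bullet$ with a projection to $\TT$. We
lift the operations to $\TT^\bullet$.

For computable arguments $u$ of a symbol $o$, let $o[u]$ be the tree with root
$o$ whose $j$-th subtree is obtained as follows. Evaluate $u_j$ at the elements
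$\up x$, where $x$ runs through the variables of $\Delta_j$, and then take $N$ or
apply $\dn$. If $o$ has a principal argument, let $o[u]_n$ be the tree that has
the neutral $n$ in its place. For each type former we put $N_{o(u)}=o[u]$. The
remaining data are as follows.
\begin{enumerate}
\item An element of $\Pi(A,B)^\bullet(f)$ is a function that sends each
computable $a$ to an element of $B(a)^\bullet(fa)$. We put
$\dn f=\lambda[A,B,f]$ and $(\up n)(a)=\up\,\op{app}[A,B,-,a]_n$.
\item An element of $\Sigma(A,B)^\bullet(p)$ is a pair $(a,b)$ of computable
elements of $A$ and $B(a)$ over the two projections of $p$. We put
$\dn(a,b)=\op{pair}[A,B,a,b]$ and
$\up n=(\up\,\op{fst}[A,B,-]_n,\up\,\op{snd}[A,B,-]_n)$.
\item An element of $\op U_i^\bullet(A)$ is a computable type of level $i$ over
$A$, and $\dn A=\op{code}_i(N_A)$. The computable type $\up n$ has
$N=\op{El}_i(n)$. Its elements over $a$ are the neutrals $m$ with value $a$, and
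$\up m=m$, $\dn m=\op{at}(N,m)$.
\item If $D$ is an inductive or an identity type, then $D^\bullet$ is the
inductive family generated by the constructors applied to computable arguments
and by elements $\up n$ for neutrals $n$. For $\op{Id}$ it is indexed by two
computable endpoints. By recursion we put $\dn\,o(u)=o[u]$ and
$\dn\up n=\op{at}(N_D,n)$. The eliminator $o$ is also defined by recursion. On
constructors it is given by the computation rule, and it sends $\up n$ to
$\up\,o[u]_n$.
\item A constant $c$ is interpreted by $\up c$.
\end{enumerate}
Abstraction, application, pairing and the projections are those of presheaves.
The equations of the theory hold by construction, so $\TT^\bullet\to\TT$ is a
homomorphism of models. By initiality it has a section. Applying the section, and
then $N$ or $\dn$, gives the required trees.
\end{proof}

\section{Marked Kan complexes}
\label{marked}

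A {\em family} $A$ over a simplicial set $\Gamma$ is a presheaf on the category
of simplices of $\Gamma$. It is a {\em Kan family} if the projection from its
total space $\Gamma.A\to\Gamma$ is a Kan fibration. Let $K_i$ be the simplicial
set whose $n$-simplices are the $\GU_i$-valued Kan families over the standard
$n$-simplex $\Delta[n]$. Maps $\Gamma\to K_i$ are the same as $\GU_i$-valued Kan
families over $\Gamma$. We use the following known facts.
\begin{description}
\item[(F1)] $K_i$ is a Kan complex and its universal family is univalent. In
particular, homotopy equivalent Kan complexes in $\GU_i$ lie in the same
component of $K_i$. This is Voevodsky's theorem \cite{KL}. For this presentation
of the universe see \cite{Streicher} and \cite{Cisinski}.
\item[(F2)] Kan fibrations are closed under dependent products, dependent sums,
fiberwise coproducts and fiberwise path spaces \cite{KL}. If $Q\to R\to E$ are
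Kan fibrations, then the initial algebra of the functor
$X\mapsto\sum_{r:R}X^{Q(r)}$ on simplicial sets over $E$ is a Kan fibration over
$E$. It is the union of the transfinite iterates of the functor on the empty set
\cite{BM}. All these constructions commute with pullback and preserve
$\GU_i$-smallness of the fibers.
\end{description}

Consider the countable alphabet that consists of the symbols of $H_\emptyset$,
the constants $c_A$ for all closed types $A$ of $H_\emptyset$, letters $v_l$ for
$l\in\mathbb N$, and pairs $(j,k)$, where $j\in\mathbb N$ and $k$ is a finite
sequence of natural numbers. A {\em tag} is a set of finite words in this
alphabet. The set $\Tag$ of all tags belongs to $\GU_0$.

\begin{definition}
\label{marking}
A {\em marking} of a Kan complex $X$ consists of a tag $\tau(X)$, a function
$q:X_0\to\Tag$, and a relation ``$x$ is $n$-generic'' between vertices $x$ and
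tags $n$. It must satisfy the {\em density condition}: for every tag $n$, every
component of $X$ contains an $n$-generic vertex.
\end{definition}
A {\em marked family} is a Kan family together with a marking of its fiber over
each vertex. No compatibility along edges is required. Let $V_i$ be the
simplicial set whose $n$-simplices are the $\GU_i$-valued marked families over
$\Delta[n]$, and let $V=\bigcup_iV_i$. Then $V_i$ is $\GU_{i+1}$-small and
classifies $\GU_i$-valued marked families.

\begin{lemma}
\label{universe}
The map $V_i\to K_i$ that forgets the markings is a trivial fibration. Hence
$V_i$ is a Kan complex and its universal family is univalent. Two marked
complexes in $\GU_i$ that are homotopy equivalent as complexes lie in the same
component of $V_i$.
\end{lemma}
\begin{proof}
For $n>0$ all vertices of $\Delta[n]$ lie in its boundary, so a lifting problem
against $\partial\Delta[n]\to\Delta[n]$ has a unique solution. For $n=0$ we need
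each Kan complex to have a marking. We may take $\tau$ and all values of $q$ to
be empty and declare every vertex $n$-generic for every $n$. The other assertions
follow from (F1).
\end{proof}

\begin{lemma}
\label{move}
Let $s$ be a section of a marked family $P$ over $Y$. Let $Y'\subset Y$ be a
subcomplex, $Z$ a set of vertices outside $Y'$, and $(n_z)_{z\in Z}$ a family of
tags. Then $s$ is fiberwise homotopic to a section $s'$ such that $s'=s$ on $Y'$
and $s'(z)$ is $n_z$-generic for all $z\in Z$.
\end{lemma}
\begin{proof}
By density, and since the fibers are Kan complexes, we can choose an edge in the
fiber over each $z$ from $s(z)$ to an $n_z$-generic vertex. These edges, the
section $s$ and the constant homotopy on $Y'$ define a lift to $Y.P$ of the
projection $Y\times\Delta[1]\to Y$ on the subcomplex
$$Y\times\{0\}\ \cup\ (Y'\sqcup Z)\times\Delta[1].$$
The inclusion of this subcomplex is anodyne, so the lift extends to
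$Y\times\Delta[1]$. Let $s'$ be its restriction to $Y\times\{1\}$.
\end{proof}

Let $\Delta=(A_1,\dots,A_m)$ be a telescope of marked families over the point,
and let $k=(k_1,\dots,k_m)$ be a sequence of natural numbers. A vertex
$\delta=(\delta_1,\dots,\delta_m)$ of the total space of $\Delta$ is {\em generic
with names $k$} if each $\delta_l$ is $\{v_{k_l}\}$-generic in the fiber of $A_l$
over $(\delta_1,\dots,\delta_{l-1})$. We write $G(\Delta,k)$ for the set of such
vertices.

\begin{lemma}
\label{generic}
If the total space of $\Delta$ is not empty, then $G(\Delta,k)\ne\emptyset$ for
every $k$ of length $m$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The total space is a Kan
fibration over $A_1$, so its image is a non-empty union of components. By density
the image contains a $\{v_{k_1}\}$-generic vertex $\delta_1$. Apply the inductive
assumption to the restriction of $(A_2,\dots,A_m)$ to $\delta_1$.
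\end{proof}

\section{The model $\KK$}
\label{model}

Let $\KK$ be the cumulative category with families whose contexts are simplicial
sets, in which $\Ty_i(\Gamma)=\mathrm{Hom}(\Gamma,V_i)$, and whose terms are
sections. In this section we equip it with the operations of the theory.

Let $u=(u_1,\dots,u_r)$ be arguments of a symbol $o$ over the point. For a vertex
$\delta$ of $\Delta_j$ define a tag $t_j(\delta)$ as follows. If $u_j$ is a type,
then $t_j(\delta)=\tau(u_j(\delta))$. If $u_j$ is a term, then
$t_j(\delta)=q(u_j(\delta))$, computed in the fiber of its type over $\delta$.
Put
\begin{equation}
\label{tag}
\tg{o;u}=\{o\}\ \cup\ \bigcup_{j=1}^r\ \bigcup_{k}\
\bigcup_{\delta\in G(\Delta_j,k)}\{\,o\,(j,k)\,w\mid w\in t_j(\delta)\,\},
\end{equation}
where $k$ runs through the sequences of the same length as $\Delta_j$. If $o$ has
a principal argument and $n$ is a tag, then $\tg{o;u}_n$ is given by the same
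formula with $n$ as the tag of the principal argument. It does not depend on that
argument, which we may then write as ``$-$''.

A marked complex $X$ is called {\em plain} if $q(x)=\tg{\op{at};X,-}_n$ whenever
$x$ is $n$-generic. Note that the right hand side depends only on $\tau(X)$ and
$n$.

\begin{problem}
\label{prob}
To make $\KK$ a model of $H_\emptyset$ in which $\Pi$ and $\Sigma$ are the
dependent products and sums of simplicial sets, the identity types are path
objects, the underlying complex of $\op U_i$ is $V_i$, and the following
conditions hold for all arguments $u$ over the point.
\begin{description}
\item[(M1)] $\tau(o(u))=\tg{o;u}$ for a type former $o$, and $q(o(u))=\tg{o;u}$
for a constructor $o$.
\item[(M2)] If $o$ is an eliminator and its principal argument is $n$-generic,
then $o(u)$ is $\tg{o;u}_n$-generic.
\item[(M3)] Inductive types and identity types are plain. An $n$-generic vertex
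$X$ of $\op U_i$ is plain and satisfies $\tau(X)=\tg{\op{El}_i;-}_n$.
\end{description}
\end{problem}

\begin{construction}\rm
\label{constr}
{\em Stability under substitution.} We define the operations one after another,
each in its universal case. Once the operations that occur in the rule of $o$
have been defined, the tuples of arguments of $o$ over the standard simplices,
with types taken in $V$, form a simplicial set $E_o$. Families and sections are
determined by their restrictions to simplices. Therefore a tuple of arguments
over $\Gamma$ is the same as a map $\Gamma\to E_o$. The same holds for initial
segments of such tuples. We define $o$ over $E_o$, and over any other context by
pullback.

For a type former we specify a Kan fibration over $E_o$ and markings of its
fibers over the vertices. We turn the fibration into a family by choosing, for
each simplex $x$ of $E_o$, a bijection between the set of simplices over $x$ and
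its cardinal. If the types in $x$ have level $i$, then by (F2) this cardinal lies
in $\GU_i$. Hence each $\Ty_i$ is closed under the operation, and the operation
does not depend on $i$. In all cases $\tau$ is defined by (M1).

Let $C$ be the simplicial set with $C_n=(\{*\}\sqcup\Tag)^{n+1}$, that is, the
nerve of the indiscrete groupoid on $\{*\}\sqcup\Tag$. It is a contractible Kan
complex.

{\em Dependent products.} Let $\Pi(A,B)$ be the dependent product, with its usual
$\lambda$ and $\op{app}$. Over the point its vertices are the sections $f$ of $B$
over $A$. Put $q(f)=\tg{\lambda;A,B,f}$. Call $f$ $n$-generic if, for every
vertex $a$ of $A$, the vertex $f(a)$ is $\tg{\op{app};A,B,-,a}_n$-generic.
Density is Lemma \ref{move} with $Y=A$, $Y'=\emptyset$ and $Z=A_0$.

{\em Dependent sums.} Let $\Sigma(A,B)$ be the dependent sum, with its usual
pairing and projections. Put $q(a,b)=\tg{\op{pair};A,B,a,b}$. Call $(a,b)$
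$n$-generic if $a$ is $\tg{\op{fst};A,B,-}_n$-generic and $b$ is
$\tg{\op{snd};A,B,-}_n$-generic. To check density, start with any vertex $(a,b)$
and choose an edge from $a$ to a vertex $a'$ that is generic as required. Lift it
to an edge from $(a,b)$ to some $(a',b')$, and then use density in $B(a')$.

{\em Universes.} The vertices of $V_i$ are marked complexes $X$. Put
$q(X)=\tg{\op{code}_i;X}$. Call $X$ $n$-generic if it is plain and
$\tau(X)=\tg{\op{El}_i;-}_n$. To check density, let $X$ and $n$ be given and mark
$X'=X\times C$ as follows. Put $\tau(X')=\tg{\op{El}_i;-}_n$, call $(x,c)$
$m$-generic if $c=m$, and put
$$q(x,m)=\tg{\op{at};X',-}_m\quad(m\in\Tag),\qquad q(x,*)=\emptyset.$$
This is a marking because $C$ is connected. The vertex $X'$ is $n$-generic, and
by Lemma \ref{universe} it lies in the component of $X$.

{\em Identity types.} Let $\op{Id}(A,a,b)=\mathrm{Path}_A(a,b)\times C$, and let
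$\op{refl}(A,a)$ be the pair of the constant path and $*$. Call a vertex $(p,c)$
$n$-generic if $c=n$. Density is clear. Define $q$ by plainness when $c\ne *$, by
(M1) on the vertex $\op{refl}(A,a)$ when $a=b$, and as $\emptyset$ on the other
vertices.

To define $\op J$, let $E$ be the universal context of the arguments $(A,P,d)$.
Then $E_{\op J}=E.(a:A).(b:A).\op{Id}(A,a,b)$. The map $E.A\to E_{\op J}$ given
by $\op{refl}$ is anodyne, because it is the inclusion of the constant paths
followed by a map of the form $Y\times\{*\}\to Y\times C$. In particular
$\op{Id}$ is a path object. Hence the section $d$ of $P$ over $E.A$ extends to
$E_{\op J}$. The vertices $u$ of $E_{\op J}$ whose last coordinate in $C$ is a
tag $n$ lie outside $E.A$. By Lemma \ref{move} we can choose the extension so
that its value at each such vertex is $\tg{\op J;u}_n$-generic. This extension is
$\op J$. It satisfies the computation rule and (M2).

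{\em Inductive types.} Each inductive former has a polynomial functor
$F(X)=\sum_{r:R}X^{Q(r)}$ over the universal context of its parameters. For
$\op 0,\op 1,+,\op N,\op W$ these are
$$\emptyset,\qquad 1,\qquad A\sqcup B,\qquad 1\sqcup X,\qquad
\textstyle\sum_{a:A}X^{B(a)}.$$
Let $D$ be the initial algebra of $X\mapsto F(X)\times C$, with structure
isomorphism $\mathrm{in}:F(D)\times C\to D$. It is a Kan fibration by (F2),
applied with $R\times C$ in place of $R$. The constructors are given by
$\mathrm{in}(-,*)$.

Call a vertex $\mathrm{in}(r,f,c)$ $n$-generic if $c=n$. Density is clear. If
$c\ne *$, define $q$ by plainness. If $c=*$, then the vertex is the value of a
unique constructor at unique arguments with the given parameters, and we define
$q$ by (M1). That formula refers to $q$ on $D$ only at vertices of the form
$f(y)$. These appear at an earlier stage of the transfinite union, so the
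recursion is well founded.

To define $\op{ind}_D$, let $E$ be the universal context of the arguments
$u'=(\ldots,P,\vec d)$. Let $M$ be the simplicial set over $E$ of triples
$$(r,f,h),\qquad r:R,\quad f:Q(r)\to D,\quad h:\textstyle\prod_{y:Q(r)}P(fy).$$
Consider the marked family $P(\mathrm{in}(r,f,c))$ over $M\times C$. The methods
$\vec d$ amount to a section of it over $M\times\{*\}$. This section extends to a
section $d'$ over $M\times C$. By Lemma \ref{move} we may assume that, for every
tag $n$, the value of $d'$ at a vertex $(u',r,f,h,n)$ is
$\tg{\op{ind}_D;u',-}_n$-generic. The pullback of $D$ to $E$ is again an initial
algebra. Hence $P$ has a unique section $s$ over $E.D$ such that
$$s(\mathrm{in}(r,f,c))=d'(r,\,f,\,y\mapsto s(fy),\,c).$$
This section is $\op{ind}_D$. Taking $c=*$ gives the computation rules, and
taking a vertex with $c=n$ gives (M2).

For the remaining symbols (M1)--(M3) are parts of the definitions. This completes
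Construction \ref{constr}.
\end{construction}

\begin{remark}\rm
Since $\Pi$ and $\Sigma$ are the categorical ones and the identity types are path
objects, Lemma \ref{universe} implies that the type expressing the univalence of
$\op U_i$ has a vertex in $\KK$; see \cite[Section 3.3]{KL} and
\cite[Section 5]{Shulman}. The type $\op N$ is interpreted by
$\coprod_{n\ge0}C^{n+1}$, which is homotopy equivalent to the discrete set of
natural numbers. The type $\op 0$ is interpreted by the empty complex.
\end{remark}

From now on let $S$ be any set of closed types of $H_\emptyset$ whose
interpretations in $\KK$ are not empty. For $A\in S$ we interpret $c_A$ by a
$\{c_A\}$-generic vertex, which exists by density. Then $\KK$ is a model of
$H_S$, and initiality gives a representation
$$\rho:\TT\to\KK.$$

\section{The kernel of $\rho$}
\label{kernel}

A context $\Gamma$ of $\TT$ is sent by $\rho$ to a telescope $\rho\Gamma$ of
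marked families. We call $\Gamma$ {\em null} if the total space of $\rho\Gamma$
is empty.

\begin{definition}
A congruence $\sim$ is {\em collapsing} if the following holds whenever
$\Gamma\sim\Gamma'$ and $\Gamma$ is null: every type over $\Gamma$ is related to
every type over $\Gamma'$, and every term over $\Gamma$ is related to every term
over $\Gamma'$.
\end{definition}
The kernel of $\rho$ is collapsing, because there is only one marked family over
the empty simplicial set, and it has only one section.

Let $e$ be a tree over $\Gamma$ and let $\gamma\in G(\rho\Gamma,k)$. We define a
tag $L(e,\gamma,k)$ by recursion on $e$. If $e$ is the $l$-th variable, it is
$\{v_{k_l}\}$. If $e=o(e_1,\dots,e_r)$, it is
\begin{equation}
\label{L}
\{o\}\ \cup\ \bigcup_{j=1}^r\ \bigcup_{k'}\ \bigcup_{\delta}\
\{\,o\,(j,k')\,w\mid w\in L(e_j,\gamma\delta,kk')\,\},
\end{equation}
where $\delta$ runs through the vertices of the restriction of $\rho\Delta_j$ to
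$\gamma$ that are generic with names $k'$. We write $e(\gamma)$ for the
restriction of $\rho|e|$ to $\gamma$.

\begin{lemma}
\label{read}
Let $e$ be a tree over $\Gamma$, $\gamma\in G(\rho\Gamma,k)$ and
$L=L(e,\gamma,k)$. One has:
\begin{enumerate}
\item if $e$ is neutral, then $e(\gamma)$ is $L$-generic,
\item if $e$ is a normal type, then $\tau(e(\gamma))=L$, and if in addition $e$
is atomic, then $e(\gamma)$ is plain,
\item if $e$ is a normal term, then $q(e(\gamma))=L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $e$, for all $\Gamma$, $k$ and $\gamma$. For a variable the
assertion is the genericity of $\gamma$. For a constant it holds by the choice of
its interpretation.

Let $e=o(e_1,\dots,e_r)$. The homomorphism $\rho$ preserves $o$, and $o$ commutes
with restriction to $\gamma$. Hence $e(\gamma)=o(u)$, where
$u_j(\delta)=e_j(\gamma\delta)$. If the $j$-th argument is not principal, then
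$e_j$ is normal. For $\delta$ generic with names $k'$, the inductive assumption
then gives $t_j(\delta)=L(e_j,\gamma\delta,kk')$.

Suppose that $o$ is a type former or a constructor. Comparing (\ref{tag}) with
(\ref{L}) we get $L=\tg{o;u}$, and the assertion follows from (M1) and the first
part of (M3).

Otherwise $o$ has a principal argument $e_j$, which is neutral. Put
$n=L(e_j,\gamma,k)$. Then $u_j$ is $n$-generic by the inductive assumption, and
the same comparison gives $L=\tg{o;u}_n$. For an eliminator the assertion is
(M2). For $\op{El}_i$ it is the second part of (M3). For $\op{at}(N,e_2)$ it
follows from the plainness of $N(\gamma)$, which is part of the inductive
assumption for $N$.
\end{proof}

Let $e$ be a tree over a context $\Gamma$ of length $m$. A node $\pi$ of $e$ has
a context $\Gamma_\pi$, which is $\Gamma$ extended by the lists $\Delta_j$ along
the branch that leads to $\pi$. We call $\pi$ {\em live} if $\Gamma_\pi$ is not
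null. The {\em address} of $\pi$ is the word
$$o_1\,(j_1,k^1)\,o_2\,(j_2,k^2)\cdots o_p\,(j_p,k^p)\,s.$$
Here $o_1,\dots,o_p$ are the symbols above $\pi$, the numbers $j_1,\dots,j_p$
indicate the arguments through which the branch passes, and $k^1,\dots,k^p$ list
the positions in $\Gamma_\pi$ of the variables bound at these steps. The last
letter $s$ is the symbol at $\pi$, or $v_l$ if $\pi$ is the $l$-th variable. Let
$\Live(e)$ be the set of addresses of the live nodes.

\begin{lemma}
\label{live}
Let $e$ and $e'$ be two normal types, or two normal terms, over contexts $\Gamma$
and $\Gamma'$. If $\rho\Gamma=\rho\Gamma'$ and $\rho|e|=\rho|e'|$, then
$\Live(e)=\Live(e')$.
\end{lemma}
\begin{proof}
Let $k=(1,\dots,m)$. Call a word {\em standard} if the sequences that occur in
its letters $(j,k')$, written one after another, form an initial segment of
$m+1,m+2,\dots$. We claim that $\Live(e)$ is the set of standard words in
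\begin{equation}
\label{union}
\bigcup_{\gamma\in G(\rho\Gamma,k)}L(e,\gamma,k).
\end{equation}
Unfolding (\ref{L}) shows that the standard words in (\ref{union}) are exactly
the addresses of the nodes $\pi$ for which $\rho\Gamma_\pi$ has a vertex that is
generic with names $(1,2,\dots)$. By Lemma \ref{generic} these are the live
nodes, which proves the claim.

By Lemma \ref{read}, the set (\ref{union}) is the union of the tags
$\tau(e(\gamma))$, or of the tags $q(e(\gamma))$. Therefore it depends only on
$\rho\Gamma$ and $\rho|e|$.
\end{proof}

\begin{lemma}
\label{rebuild}
Let $\sim$ be a collapsing congruence and let $\Gamma\sim\Gamma'$. Let $e$ and
$e'$ be trees over $\Gamma$ and $\Gamma'$ whose values are both types or both
terms. If $\Live(e)=\Live(e')$, then $|e|\sim|e'|$.
\end{lemma}
\begin{proof}
We use induction on $e$. If $\Gamma$ is null, then the assertion holds because
$\sim$ is collapsing. Otherwise the root of $e$ is live, and its address is the
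only word of length one in $\Live(e)$. Hence $e$ and $e'$ have the same letter at
the root. If this letter is $v_l$, then the two values are the $l$-th variables
of related contexts, so they are related.

Suppose that $e=o(e_1,\dots,e_r)$ and $e'=o(e'_1,\dots,e'_r)$. We show by
induction on $j$ that $|e_j|\sim|e'_j|$. The contexts $\Gamma.\Delta_j$ and
$\Gamma'.\Delta'_j$ are obtained by the same operations from related contexts and
related earlier arguments, so they are related. If $k'$ lists the positions of
the new variables, then
$$\Live(e_j)=\{w\mid o\,(j,k')\,w\in\Live(e)\},$$
and similarly for $e'$. Hence $\Live(e_j)=\Live(e'_j)$, and the inductive
assumption for $e_j$ applies. Since all the arguments are related, so are the
values of $o$.
\end{proof}

\begin{theorem}
\label{main}
Let $S$ be a set of closed types of $H_\emptyset$ with non-empty interpretations
in $\KK$, for example the univalence axioms. Then the kernel of the
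representation $\rho:\TT_S\to\KK$ in Kan complexes is the least collapsing
congruence.

Explicitly, let $e$ and $e'$ be normal forms of two types, or of two terms, over
contexts with the same image. Then $\rho|e|=\rho|e'|$ if and only if
$\Live(e)=\Live(e')$.
\end{theorem}
\begin{proof}
The kernel is a collapsing congruence. Therefore the second assertion follows
from Lemma \ref{live} and from Lemma \ref{rebuild} applied to the kernel.

Let $\sim$ be any collapsing congruence. We show by induction on the length that
$\rho\Gamma=\rho\Gamma'$ implies $\Gamma\sim\Gamma'$. This is clear for length
zero. Suppose that $\rho(\Gamma.A)=\rho(\Gamma'.A')$. Then $\Gamma\sim\Gamma'$ by
the inductive assumption. By Proposition \ref{nf} the types $A$ and $A'$ have
normal forms, and by Lemma \ref{live} these have the same live addresses. Lemma
\ref{rebuild} gives $\Gamma.A\sim\Gamma'.A'$.

If two terms have the same image, then their contexts are related by what we have
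just shown. The same three results show that the terms are related. Hence the
kernel is contained in $\sim$.
\end{proof}

\begin{corollary}
\label{alllive}
Let $t$ and $t'$ be terms over the same context, and suppose that all nodes of a
normal form of $t$ are live. If $\rho t=\rho t'$, then $t$ and $t'$ are
judgmentally equal. The same holds for types.
\end{corollary}
\begin{proof}
Let $e$ be this normal form and let $e'$ be a normal form of $t'$. Every address
of $e$ is an address of $e'$. Descending from the root, we see that the two trees
have the same letter at each node of $e$. Hence $e=e'$.
\end{proof}

\begin{example}\rm
Corollary \ref{alllive} applies to all terms of G\"odel's system T, since all
contexts of simple types over $\op N$ are inhabited. Thus $x+y$ and $y+x$ are
interpreted by homotopic but different maps. It also applies to the variable $p$
in the context $A:\op U_0$, $x,y:A$, $p:\op{Id}(A,x,y)$. No term in this context
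has the same interpretation as $p$ unless it is judgmentally equal to $p$.
\end{example}

When $S$ contains all true propositions, the description of the kernel no longer
needs to mention null contexts. The only missing law is then the $\eta$-law of
the empty type.

\begin{corollary}
Let $S$ be the set of all closed types of $H_\emptyset$ whose interpretation in
$\KK$ is contractible. Then a context of $\TT_S$ is null if and only if it has a
term of type $\op 0$. Hence the kernel of $\rho$ is the least congruence that
identifies all types, and all terms, over related contexts in which $\op 0$ is
inhabited.
\end{corollary}
\begin{proof}
A context with a term of type $\op 0$ is null. Conversely, let $\Gamma$ be null.
It involves finitely many constants, say of types $A_1,\dots,A_r$. So it is
obtained from a context $\Theta=(A_1,\dots,A_r).\Gamma_0$ of $H_\emptyset$ by
substituting the constants for the first $r$ variables. The total space of
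$\rho\Theta$ is a Kan fibration over the connected complex
$\rho A_1\times\dots\times\rho A_r$, and one of its fibers is empty. Hence it is
empty. The iterated dependent product of $\op 0$ over $\Theta$ is therefore
interpreted by a point and belongs to $S$. Applying its constant to
$c_{A_1},\dots,c_{A_r}$ and to the variables of $\Gamma$ gives a term of type
$\op 0$.
\end{proof}

\section{Injective representations}
\label{faithful}

The only source of the kernel of $\rho$ is the existence of empty types. We now
repeat the construction in a setting where there are none.

\begin{theorem}
\label{sets}
For every set $S$ of closed types of $H_\emptyset$ there is a model of $H_S$ in
which contexts are sets, types are marked families of non-empty sets, terms are
all sections, and $\Pi$ and $\Sigma$ are the set-theoretic products and sums,
such that the representation $\sigma$ of $\TT_S$ in this model is injective on
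contexts, types and terms.
\end{theorem}
\begin{proof}
Define a marking of a set as in Definition \ref{marking}, with elements in place
of vertices. The density condition now says that for every tag $n$ there is an
$n$-generic element. Let $V_i$ be the set of marked sets in $\GU_i$, and let
$\Ty_i(\Gamma)$ be the set of functions $\Gamma\to V_i$. We define all operations
pointwise, so they commute with substitution.

For $\Pi$, $\Sigma$ and $\op U_i$ we use the formulas of Construction
\ref{constr}. Density for $\Pi$ and $\Sigma$ follows by choosing generic values.
An $n$-generic element of $V_i$ is given by the set $\Tag$, with
$\tau=\tg{\op{El}_i;-}_n$, with $m$ as its only $m$-generic element, and with $q$
defined by plainness.

Let $\op{Id}(A,a,b)$ be $\{\op{refl}\}\sqcup\Tag$ if $a=b$ and $\Tag$ otherwise.
For an inductive former with polynomial functor $F$, take the initial algebra of
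$X\mapsto F(X)\sqcup\Tag$. In both cases the only $n$-generic element is the
element $n$ of the summand $\Tag$. Define $\tau$ by (M1), and define $q$ by
plainness on this summand and by (M1) on constructors. Define an eliminator $o$
by recursion. On constructors it is given by its computation rule, and at the
element $n$ its value is a chosen $\tg{o;u}_n$-generic element of the motive.
Interpret each constant $c_A$ by a $\{c_A\}$-generic element.

This is a model that satisfies (M1)--(M3), and every telescope in it has generic
elements with any names. The proofs of Lemmas \ref{read}--\ref{rebuild} and of
Theorem \ref{main} use only these properties and the genericity of the constants,
so they apply to $\sigma$. No context is null for $\sigma$. Hence the least
collapsing congruence is equality.
\end{proof}

The category of sets has a model structure in which every map is a weak
equivalence, the cofibrations are the injections and the fibrations are the
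surjections. Let $\mathcal M$ be the product of simplicial sets with this model
category. It is a category of presheaves whose cofibrations are the
monomorphisms, and its projection to simplicial sets is a Quillen equivalence.

\begin{corollary}
\label{quillen}
Let $S$ be as in Theorem \ref{main}. Then $\TT_S$ has an injective representation
in $\mathcal M$ in which types are interpreted by fibrations, $\Pi$ and $\Sigma$
by the dependent products and sums of $\mathcal M$, and identity types by path
objects. Its projection to simplicial sets is the univalent representation
$\rho$.
\end{corollary}
\begin{proof}
Take $(\rho,\sigma)$. A family of non-empty sets is a fibration in the second
factor. The map given there by $\op{refl}$ is injective, and hence a trivial
cofibration. Products and sums in $\mathcal M$ are computed in each factor
separately. Injectivity follows from Theorem \ref{sets}.
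\end{proof}

\begin{remark}\rm
The category $\mathcal M$ cannot be replaced here by simplicial sets. Consider
the closed terms $\lambda(x:\op 0).\op{zero}$ and
$\lambda(x:\op 0).\op{succ}(\op{zero})$. They are separated by $\sigma$, so they
are not judgmentally equal. They have the same image in every model in simplicial
sets in which $\op 0$ is empty and $\Pi$ is the dependent product. Thus the
exception in Theorem \ref{main} is necessary.
\end{remark}

\end{document}
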